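\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Distinguishing the groups $nV$ without Rubin's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brin--Thompson groups, point stabilizers, germs}
\subjclass{20F65; 20F38; 20E32}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bleak and
Lanoue that the groups $nV$, for $n\in\{1,2,\ldots\}\cup\{\omega\}$,
are pairwise non-isomorphic. No reconstruction theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Brin \cite{Brin} defines, for each
$n\in\{1,2,\ldots\}\cup\{\omega\}$, a group $nV$ of homeomorphisms of
the $n$th power of the Cantor set $C$. The first of these is
Thompson's group $V$. Brin shows that it is not isomorphic to $2V$,
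and Bleak and Lanoue \cite{BL} go on to separate all the groups in the
family. Their argument is carried over to the Brin--Higman--Thompson
groups in \cite{DM}. For finite $m<n$, Matte Bon
\cite[Corollary 11.20]{MB} deduces from a general rigidity theory that
$nV$ does not even embed in $mV$.

The proof in \cite{BL} has two steps. Rubin's Theorem \cite{Rubin}
turns an isomorphism into a homeomorphism between $C^m$ and $C^n$, and
the ranks of the groups of germs at corresponding points are then
compared. Nearly all of the difficulty lies in the first step. The
short proof of Rubin's Theorem by Belk, Elliott and Matucci \cite{BEM}
characterizes algebraically the subgroups supported in certain open
sets, and rebuilds the space from ultrafilters on the poset of those
subgroups. One may instead use Matui's spatial realization theorem
\cite[Theorem 3.5]{Matui}, whose proof follows Fremlin
\cite[384D]{Fremlin}. There such subgroups are characterized by a
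four-stage centralizer construction, and the homeomorphism is then
assembled from them.

In this note we neither characterize these subgroups nor construct a
homeomorphism. We only match one point stabilizer with another. This
is easy because a stabilizer is the normalizer of the set of its
elements of order three, and because a common fixed point for those
elements in the second action can be found as the limit of a sequence.

Two ingredients are borrowed. The final comparison of ranks is the
idea of Bleak and Lanoue, who credit \cite{Chameleon} in turn; our
Lemma \ref{length} is a weak form of their calculation of germs. The
two computations with involutions in Lemma \ref{disjoint} are adapted
from the Fremlin--Matui argument (compare
\cite[Lemma 3.3(1),(4)]{Matui}). Both lemmas are proved in full, so
that the following is obtained directly from the definition of the
groups.

\begin{thm}[Bleak--Lanoue]\label{main}
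If $m$ and $n$ are distinct elements of
$\{1,2,\ldots\}\cup\{\omega\}$, then the groups $mV$ and $nV$ are not
isomorphic.
\end{thm}

\section{Background and Tools}

This section contains the definitions and two lemmas. The index
$\omega$ is allowed throughout, and $\Z^\omega$ means the direct sum
of countably many copies of $\Z$.

When a group $G$ acts by homeomorphisms on a Hausdorff space $X$, we
write $G_x$ for the stabilizer of $x$, and $\supp_X g$ for the open
set of points moved by $g$. If the action is faithful, then elements
with disjoint supports commute. We say that $g$ is \emph{trivial near
$x$} if it fixes a neighborhood of $x$ pointwise.

\subsection{Prefixes, rectangles, and the groups $nV$}

Let $C$ be the space of infinite binary strings. The product
$C^n=\prod_{i<n}C$ is compact and metrizable. A \emph{prefix} is a
tuple $P=(P_i)_{i<n}$ of finite binary strings, only finitely many of
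which are non-empty. Tuples are concatenated coordinatewise. The
\emph{rectangles} $PC^n$ form a basis of clopen sets, and a
\emph{prefix map} is a map $PC^n\to QC^n$ of the form $Pw\mapsto Qw$.
Such a map determines $P$ and $Q$, and its restriction to a smaller
rectangle $PRC^n$ is the prefix map $PRw\mapsto QRw$.

The group $nV$ consists of the homeomorphisms of $C^n$ that restrict
to a prefix map on each piece of some finite partition into
rectangles. We need two kinds of elements.

\begin{itemize}
\item[(A)] \emph{If $t\in nV$ and $A$ is a clopen set with $tA=A$,
then the map $t_A$ that equals $t$ on $A$ and the identity elsewhere
lies in $nV$.} Indeed, $A$ depends on only finitely many digits, so a
partition for $t$ can be refined until $A$ is a union of pieces.

\item[(B)] \emph{If $U$ is a neighborhood of $z\in C^n$ and
$k\in\{2,3\}$, then some element of order $k$ in $nV$ moves $z$ and
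has support in $U$.} Indeed, take $k$ disjoint rectangles in $U$, one
of them containing $z$, and permute them cyclically by prefix maps.
\end{itemize}

\subsection{A length homomorphism}

\begin{lemma}\label{length}
For each $z\in C^n$ there is a homomorphism $d_z\colon(nV)_z\to\Z^n$
whose kernel consists of the elements that are trivial near $z$. If
all the digits of $z$ are $0$, then $d_z$ is onto.
\end{lemma}

\begin{proof}
If $g$ fixes $z$ and is given by $Pw\mapsto Qw$ on a rectangle
containing $z$, put
\[
d_z(g)=\bigl(|Q_i|-|P_i|\bigr)_{i<n},
\]
where $|\cdot|$ denotes length. This is unchanged on passing to a
smaller rectangle, so it is well defined. Given $g,h\in(nV)_z$, we may
shrink the rectangles around $z$ until $g$ is $Pw\mapsto Qw$ and $h$
is $Qw\mapsto Rw$. This shows that $d_z(hg)=d_z(h)+d_z(g)$. Since
$P_i$ and $Q_i$ are both initial segments of $z_i$, we have $d_z(g)=0$
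exactly when $P=Q$, that is, when $g$ is trivial near $z$.

If all the digits of $z$ are $0$, then the element that acts on the
$i$th coordinate alone, by $0u\mapsto00u$, $10u\mapsto01u$,
$11u\mapsto1u$, fixes $z$ and is sent to the $i$th basis vector.
\end{proof}

As $\Z^n$ is torsion-free, an element of finite order that fixes $z$
is trivial near $z$.

\subsection{Two actions and disjoint supports}

From now on, suppose that $mV\cong nV$. We regard these as a single
group $G$, acting faithfully on $X=C^m$ as $mV$ and on $Y=C^n$ as
$nV$. We do not yet assume any inequality between $m$ and $n$, so the
next two lemmas and their proofs remain valid with $X$ and $Y$
exchanged.

\begin{lemma}\label{disjoint}
Let $t,g\in G$, with $t$ of order two. If $\supp_Y t$ and $\supp_Y g$
are disjoint, then $g^2$ fixes $\supp_X t$ pointwise.
\end{lemma}

\begin{proof}
Let $E$ be the subgroup of $G$ consisting of the elements that
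preserve each of the sets $\{x,tx\}$, for $x\in X$. Every element of
$E$ has trivial square, and every element that commutes with $t$
normalizes $E$.

We first show that $g$ centralizes $E$. If $a\in E$ does not commute
with $g$, then $a$ moves a point of $\supp_Y g$, so there is a
non-empty open set $W\subseteq\supp_Y g$ with $aW\cap W=\emptyset$. By
(B), choose $s$ of order three with $\supp_Y s\subseteq W$. Then $s$
commutes with $t$, so
\[
c=a\,(sa^{-1}s^{-1})=(asa^{-1})\,s^{-1}
\]
lies in $E$. But $asa^{-1}$ and $s^{-1}$ have order three and are
supported in the disjoint sets $aW$ and $W$. So $c$ has order three, a
contradiction.

Now let $x\in\supp_X t$, and suppose that $gx\notin\{x,tx\}$. Choose a
clopen neighborhood $B$ of $x$ containing neither $gx$ nor $tgx$, and
put $A=B\cup tB$. The element $t_A\in E$ given by (A) moves $x$ and
fixes $gx$, which is impossible because it commutes with $g$. Hence
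either $gx=x$, or $gx=tx$ and $g^2x=gtx=tgx=x$.
\end{proof}

\section{Conclusion}

We now find a subgroup that is a point stabilizer for both actions,
and compare its two length homomorphisms.

\subsection{A common stabilizer}

\begin{lemma}\label{stabilizer}
For each $y\in Y$ there is $x\in X$ with $G_x=G_y$.
\end{lemma}

\begin{proof}
For a point $z$ of $X$ or $Y$, let $T_z$ be the set of elements of
order three in $G_z$. If $z$ and $z'$ lie in the same space, then (B)
gives
\begin{equation}\label{separate}
T_z\subseteq T_{z'}\quad\Longrightarrow\quad z=z'.
\end{equation}
Since $gT_zg^{-1}=T_{gz}$, it follows that $G_z$ is the normalizer of
$T_z$ in $G$. So it is enough to find $x\in X$ with $T_x=T_y$.

Let $U_1\supseteq U_2\supseteq\cdots$ be a neighborhood basis at $y$.
By (B), choose $t_k$ of order two with $\supp_Y t_k\subseteq U_k$, and
then choose any $x_k\in\supp_X t_k$. After passing to a subsequence,
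the points $x_k$ converge to some $x\in X$. Each $s\in T_y$ is trivial
near $y$ by Lemma \ref{length}, so $\supp_Y s$ misses $U_k$ for all
large $k$. For these $k$, Lemma \ref{disjoint} gives $s^2x_k=x_k$.
Hence $s^2=s^{-1}$ fixes $x$, and we have shown that
$T_y\subseteq T_x$.

The same argument, starting from $x$, gives $y'\in Y$ with
$T_x\subseteq T_{y'}$. By \eqref{separate} we have $y'=y$, and so
$T_x=T_y$.
\end{proof}

\subsection{Comparing ranks}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $mV\cong nV$ with $m<n$; in particular, $m$ is finite.
Let $y\in Y$ be the point all of whose digits are $0$. By Lemma
\ref{stabilizer} there is $x\in X$ with $G_x=G_y$. Call this group
$H$. Lemma \ref{length} gives homomorphisms $d_x\colon H\to\Z^m$ and
$d_y\colon H\to\Z^n$, the second of which is onto.

Let $g\in\ker d_x$. As $g$ is trivial near $x$, by (B) there is an
element $t$ of order two that moves $x$ and has $\supp_X t$ disjoint
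from $\supp_X g$. Then $t\notin H$, so $\supp_Y t$ is an open
neighborhood of $y$. By Lemma \ref{disjoint}, with $X$ and $Y$
exchanged, $g^2$ fixes this neighborhood pointwise. Thus $2d_y(g)=0$,
and so $g\in\ker d_y$.

Consequently $\Z^n=d_y(H)$ is a quotient of the subgroup $d_x(H)$ of
$\Z^m$, and can therefore be generated by $m$ elements. This
contradicts $m<n$.
\end{proof}

\end{document}
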